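# Orthogonal duality for a multi-species dynamic ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deform the $n$-species ASEP$(q,\theta)$ so that its rates depend on the height functions of all species. For every $n$ and all site capacities, we prove an orthogonal duality for this dynamic process. The duality function is an explicit product over sites with $2n+1$ parameters. The $n$-parameter $q$-Krawtchouk duality of Franceschini, Kuan and Zhou is a limit of it. We also construct orthogonal dualities between the dynamic and ordinary multi-species processes, and show that the two processes have the same spectrum.

## 1. Known results and what is new

The best previous results go in two separate directions.

* **Many species, ordinary rates.** Franceschini, Kuan and Zhou [FKZ, Theorem 3.1] proved that the $n$-species ASEP$(q,\theta)$ of [K] has an orthogonal self-duality. It is a nested product of $q$-Krawtchouk polynomials with $n$ parameters. The case $n=1$ is in [CFG].
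* **One species, dynamic rates.** Groenevelt and Wagenaar [GW] introduced a higher-spin version of Borodin's dynamic ASEP [B]. They proved a three-parameter orthogonal $q$-Racah duality between its left and right versions, and an orthogonal duality with the ordinary process. Kuan and Zhou [KZ] treated one-species dynamic vertex models.

Higher-rank dynamical stochastic weights appear in [Ku, ABB]. To my knowledge, no orthogonal duality was known for a dynamic exclusion process with more than one species.

Theorem 1 gives such a duality for all $n$. Theorem 2 recovers the duality of [FKZ] from it. Theorem 3 connects the dynamic process to the ordinary one. Novelty is claimed for $n\ge2$.

The proofs use no quantum groups. Both processes turn out to be one difference operator on one space of polynomials, written in two Lagrange bases. The following ideas come from elsewhere.

* Difference operators were used for multi-species dualities in [CGW].
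* Interpolation at unions of geometric progressions is studied in [IN].
* Rosengren [R] obtains $q$-Racah orthogonality by inverting a change of basis.
* The sum (3) is a form of the Izergin–Korepin determinant. Its symmetry (9) is due to Kirillov–Noumi and Mimachi–Noumi; see also [KN]. We reprove it.
* For unit capacities, (4) is essentially a specialization of the kernel of [MN].

## 2. Statements

Fix $0<q<1$ and put $t=q^2$. Write $(a)_m=(a;t)_m$ and $\{m\}=(1-t^m)/(1-t)$.

The sites $1,\dots,L$ have integer capacities $\theta^k\ge0$, with sum $M$. The colours are $0,\dots,n$, and colour $n$ represents holes. A configuration is an array $\xi=(\xi_i^k)$ of nonnegative integers with $\sum_i\xi_i^k=\theta^k$. An inequality in place of an index denotes a sum, as in $\xi_i^{\le k}=\sum_{l\le k}\xi_i^l$.

A *sector* is the set of configurations with given totals $\sum_k\xi_i^k$. We write $f\doteq g$ if $f=Cg$, where $C\neq0$ depends on the configurations only through their sectors.

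### The process

Across the bond $(k,k+1)$, a particle of colour $i$ at $k$ is exchanged with a particle of colour $j\ne i$ at $k+1$ at rate

$$
\{\xi_i^k\}\{\xi_j^{k+1}\}\,\frac{u_j-u_i}{u_j-u_i/t}
\prod_{m\ne i}\frac{u_m-t^{\xi_m^k}u_i}{u_m-u_i}
\prod_{m\ne j}\frac{u_j-t^{\xi_m^{k+1}}u_m}{u_j-u_m}. \tag{1}
$$

There are two versions, with parameters $x,y\in(\mathbb R\setminus\{0\})^{n+1}$.

* The **left process** has $u_m=x_mt^{\xi_m^{\le k}}$. Its bond generators are $\mathcal L_k$.
* The **right process** has $u_m=y_mt^{-\xi_m^{>k}}$. Its bond generators are $\mathcal R_k$.

The right process is the mirror image of the left process with parameters $1/y_m$. All our dualities hold bond by bond, so the full generator may be any positive combination of the bond generators.

Let $J_i$ be the closed interval with endpoints $x_i,t^Mx_i$, and $J_i'$ the one with endpoints $y_i,t^{-M}y_i$. Call $x$ *admissible* if the $J_i$ are pairwise disjoint. This means that parameters of equal sign differ by a factor greater than $t^{-M}$. Call $(x,y)$ *separated* if all $2n+2$ intervals are pairwise disjoint. Call it *interlacing* if, in addition, the two kinds of intervals alternate along the real line.

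When all ratios $u_i/u_j$ with $i<j$ tend to $0$, the rate (1) tends to

$$
t^{\mathbf 1_{i>j}+\xi^k_{<i}+\xi^{k+1}_{>j}}\{\xi_i^k\}\{\xi_j^{k+1}\}. \tag{2}
$$

This is $q$ times the rate of the $n$-species ASEP$(q,\theta)$ in [FKZ]. We call (2) the *ordinary process*.

For $n=1$ and $y_0/y_1=-t^{-\rho}$, the rates of the right process are $q^{\theta^k+\theta^{k+1}-1}$ times those of $\mathrm{ASEP}_{\mathsf R}(q,\theta,\rho)$ in [GW].

### The duality function

Label the particles of colour $i$ in $\xi$ by $x_i,x_it,x_it^2,\dots$ from left to right. Let $Z_k(\xi)$ be the set of labels at site $k$. Label the particles of colour $j$ in $\eta$ by $y_j,y_j/t,y_j/t^2,\dots$ from right to left. Let $W_k(\eta)$ be the set of labels at site $k$. In each case the set of all labels depends only on the sector.

Put

$$
\phi(a,b)=\frac{b-ta}{b-a},\qquad \phi(A,B)=\prod_{a\in A,\,b\in B}\phi(a,b),
$$

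$$
I_v(Z|W)=\sum_{Z=S\sqcup S'}(-v)^{|S'|}t^{\binom{|S'|}2}\phi(S',S)\,\phi(S,W),\qquad I=I_1. \tag{3}
$$

For sequences of blocks $\mathbf Z=(Z_1,\dots,Z_L)$ and $\mathbf W=(W_1,\dots,W_L)$, define

$$
K(\mathbf Z,\mathbf W)=\prod_k I(Z_k|W_k)\prod_{k<l}\phi(Z_k,W_l),
\qquad K(\xi,\eta)=K(\mathbf Z(\xi),\mathbf W(\eta)). \tag{4}
$$

Each factor $I$ is then a terminating multiple $q$-hypergeometric series; see (12). Finally, set

$$
\mu(\xi)=\prod_k\prod_{z\in Z_k(\xi)}\frac1z\prod_{j=0}^n\frac{y_j-z}{z-x_jt^{\xi_j^{\le k}}},
\qquad
\nu(\eta)=\prod_k\prod_{w\in W_k(\eta)}w\prod_{j=0}^n\frac{w-x_j}{y_j-t^{\eta_j^{\ge k}}w}. \tag{5}
$$

**Theorem 1.** Let $(x,y)$ be separated.

(a) The rates of both processes are nonnegative. The measure $|\mu|$ is reversible for every $\mathcal L_k$, and $|\nu|$ is reversible for every $\mathcal R_k$.

(b) $K$ is a duality function: $\mathcal L_kK=K\mathcal R_k^{\mathsf T}$ for every $k$.

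(c) We have
$$\sum_\xi\mu(\xi)K(\xi,\eta)K(\xi,\eta')=\frac{\delta_{\eta,\eta'}}{\nu(\eta)}.$$
If $(x,y)$ is interlacing, the same relation holds with the positive measures $|\mu|$ and $|\nu|$.

The function $K$ is unchanged by a common rescaling of $x$ and $y$, which leaves $2n+1$ parameters.

**Theorem 2.** Fix $\gamma_0,\dots,\gamma_{n-1}>1$. Put $x_i=R^i$, $y_0=1/R$ and $y_{i+1}=\gamma_iR^i$, and let $R\to\infty$. Then both processes tend to the ordinary process, and $R^{nM}\mu$ and $R^{-nM}\nu$ have finite nonzero limits. Moreover,

$$
\lim K(\xi,\eta)\doteq\mathcal D_\alpha(\xi,\eta),\qquad
\alpha_i=\frac{t^{\sum_k(\eta^k_{\le i+1}-\xi^k_{<i})}}{q\gamma_i},
$$

where $\mathcal D_\alpha$ is the duality function of [FKZ, Theorem 3.1].

The $\alpha_i$ are constant on each pair of sectors. On such a pair, $\mathcal D_\alpha$ is a polynomial in the $1/\alpha_i$, up to a constant factor. So Theorems 1 and 2 give the self-duality of [FKZ] for all $\alpha$.

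The limit of Theorem 1(c) is an orthogonality relation with $\gamma$ held fixed, while [FKZ] hold $\alpha$ fixed. The two conventions agree for $n=1$, and [FKZ] obtain their relation by iterating that case.

### Duality with the ordinary process

If $\pi>0$ is reversible for $\mathcal L_k$, then $H_k=\pi^{1/2}\mathcal L_k\pi^{-1/2}$ is symmetric. Its off-diagonal entries are geometric means of forward and backward rates. Thus $H_k$ is independent of $\pi$ and continuous in the rates.

Say that an orthogonal matrix $O$ *links* two reversible processes if $H_kO=OH_k'$ for all $k$. Equivalently, $\pi^{-1/2}O\pi'^{-1/2}$ is an orthogonal duality function. For interlacing $(x,y)$, Theorem 1 says that
$$O^\theta(x,y)=|\mu|^{1/2}K|\nu|^{1/2}$$
links the left and right processes.

An *array below $x$* consists of rows $x^{(m)}\in(\mathbb R\setminus\{0\})^{m+1}$ for $0\le m\le n$, with $x^{(n)}=x$. Row $m$ has left type, with intervals $J$, if $n-m$ is even. Otherwise it has right type, with intervals $J'$. We require exactly one interval of row $m-1$ strictly inside each gap between consecutive intervals of row $m$. When the gaps of $x$ are wide enough, these arrays form a nonempty open set in $n(n+1)/2$ parameters.

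For colours $0,\dots,m$ and capacities $\vartheta\le\theta$, define

$$
Q_m^\vartheta=\lim_{R\to\infty}
\begin{cases}
O^\vartheta\big(x^{(m)},(x^{(m-1)},R)\big),&n-m\text{ even},\\
O^\vartheta\big((x^{(m-1)},R),x^{(m)}\big)^{\mathsf T},&n-m\text{ odd}.
\end{cases}
$$

Extend it to all colours by
$$
O_m(\xi,\eta)=\mathbf 1\{\xi_i=\eta_i\text{ for all }i>m\}\;Q_m^{\xi_{\le m}}\big((\xi_0,\dots,\xi_m),(\eta_0,\dots,\eta_m)\big).
$$

**Theorem 3.** (a) For every array below $x$ these limits exist, and $O_nO_{n-1}\cdots O_1$ links the left process to the ordinary process.

(b) For every admissible $x$, some orthogonal matrix links the left process to the ordinary process. On each sector, any combination $\sum_k\lambda_k\mathcal L_k$ has the same eigenvalues, with multiplicities, as the corresponding ordinary generator.

## 3. A polynomial model

We repeatedly use one fact: a symmetric rational function cannot have a simple pole along a diagonal $z=z'$.

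Let $\mathcal P$ be the space of polynomials in blocks $Z_1,\dots,Z_L$ of sizes $\theta^1,\dots,\theta^L$ that are symmetric in each block and have degree at most $n$ in each variable. Its dimension is $\prod_k\binom{\theta^k+n}{n}$, which equals the number of configurations.

Write $A=Z_k$ and $B=Z_{k+1}$, and define

$$
\mathcal T_kf=\sum_{a\in A,\,b\in B}r(a,b)\,(f^{a\leftrightarrow b}-f),\qquad
r(a,b)=\phi(a,b)\,\phi(a,A\setminus a)\,\phi(B\setminus b,b).
$$

This operator does not involve $x$ or $y$. Define the evaluation maps $(e_xf)(\xi)=f(\mathbf Z(\xi))$ and $(e_y'f)(\eta)=f(\mathbf W(\eta))$.

**Lemma 4.** The operator $\mathcal T_k$ preserves $\mathcal P$, and
$$e_x\mathcal T_k=\mathcal L_ke_x,\qquad e_y'\mathcal T_k=\mathcal R_ke_y'.$$
The rates (1) are nonnegative.

*Proof.* The expression $\phi(a,b)(f^{a\leftrightarrow b}-f)$ is a polynomial. Hence $\mathcal T_kf$ has at most simple poles, on diagonals within $A$ or within $B$. It is symmetric in each block, so it is a polynomial. Every $\phi$ stays bounded when one variable tends to infinity, so the degree bound is preserved.

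Now evaluate at $\mathbf Z(\xi)$, where all labels are distinct. We have $\phi(z,tz)=0$. So $r(a,b)$ vanishes unless $a$ is the last label of some colour $i$ in $A$, $b$ is the first label of some colour $j$ in $B$, and $i\ne j$. In that case $a=u_i/t$ and $b=u_j$. Exchanging them gives exactly the labels of the configuration after the jump.

The products in $r(a,b)$ telescope within each colour.

* In $\phi(a,A\setminus a)$, colour $i$ gives $\{\xi_i^k\}$, and colour $m\neq i$ gives $(u_m-t^{\xi_m^k}u_i)/(u_m-u_i)$.
* In $\phi(B\setminus b,b)$, colour $j$ gives $\{\xi_j^{k+1}\}$, and colour $m\ne j$ gives $(u_j-t^{\xi_m^{k+1}}u_m)/(u_j-u_m)$.

So $r(a,b)$ equals (1). For the right process, the same computation applies with every $u_m$ multiplied by $t$, which does not change (1).

If $z,z'$ are labels of different colours, then $z$ and $tz$ lie in an interval $J_m$ that does not contain $z'$. Hence $\phi(z,z')>0$, and the left rates are nonnegative. The right rates are nonnegative by reflection. ∎

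Given $\xi$ and $\eta$, put

$$
X_k(z)=\prod_j\big(z-x_jt^{\xi_j^{\le k}}\big),\qquad
Y_k(z)=\prod_j\big(y_j-t^{\eta_j^{\ge k}}z\big).
$$

The polynomials $X=X_0$ and $Y=Y_{L+1}$ do not depend on the configurations. Telescoping gives

$$
\phi(Z_k(\xi),w)=\frac{X_k(w)}{X_{k-1}(w)},\qquad
\phi(z,W_k(\eta))=\frac{Y_k(z)}{Y_{k+1}(z)}. \tag{6}
$$

Define
$$
\pi(\xi)=\prod_k\prod_{z\in Z_k(\xi)}X_k(z)^{-1},\qquad
\tilde\pi(\eta)=\prod_k\prod_{w\in W_k(\eta)}Y_k(w)^{-1}.
$$
These are finite and nonzero. With products taken over all labels,

$$
\mu=\pi\prod_z\frac{Y(z)}z\doteq\pi,\qquad
\nu=\tilde\pi\prod_w wX(w)\doteq\tilde\pi. \tag{7}
$$

**Proof of Theorem 1(a).** Consider a jump that exchanges the labels $a=u_i/t$ and $b=u_j$. Put $A^\circ=A\setminus a$, $B^\circ=B\setminus b$ and $p(z)=\prod_{m\ne i,j}(z-u_m)$. Before the jump,

$$
X_k(z)=p(z)(z-ta)(z-b),\qquad X_{k+1}(z)=p(z)(z-ta)(z-tb)\,\phi(B^\circ,z).
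$$

After the jump the same formulas hold with $a$ and $b$ interchanged. All $X_l$ with $l\ne k$ are unchanged. The only factors of $1/\pi$ that change are therefore

$$
\begin{aligned}
X_k(a)&=(1-t)\,a\,p(a)\,(a-b),\\
X_{k+1}(b)&=(1-t)\,b\,p(b)\,(b-a)\,\phi(a,b)\,\phi(B^\circ,b),\\
X_k(a')&=p(a')(a'-a)(a'-b)\,\phi(a,a')\qquad(a'\in A^\circ).
\end{aligned}
$$

Their product is $r(a,b)$ times an expression symmetric in $a$ and $b$. This is detailed balance for $\pi$, hence for $\mu$. The rates are nonnegative, so it also holds for $|\mu|$.

Since $\phi(1/b,1/a)=\phi(a,b)$, reversing the lattice and inverting the labels turns the right process into a left process. It turns $\tilde\pi$ into $\pi$, up to a sector constant. This proves the statement for $\nu$. ∎

## 4. Interpolation, duality and orthogonality

Let $z\in Z$ tend to $0$ in (3), and put $s=|S'\setminus z|$. The element $z$ contributes the factor $t^s$ if $z\in S$, and $-vt^s$ if $z\in S'$. Thus

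$$
I_v(Z|W)\big|_{z=0}=(1-v)\,I_{vt}(Z\setminus z\,|\,W). \tag{8}
$$

**Lemma 5.** (i) $I_v(Z|\varnothing)=(v)_{|Z|}$.

(ii) If $|Z|=|W|$, then
$$
I_v(Z|W)=\sum_{W=T\sqcup T'}(-v)^{|T'|}t^{\binom{|T'|}2}\phi(T,T')\,\phi(Z,T). \tag{9}
$$

(iii) $I(Z|W)$ vanishes when some $z=0$. If $|Z|=|W|$, it tends to $0$ when some $w\to\infty$. If $|Z|>|W|$, it is identically zero.

*Proof.* (i) The function is symmetric, so it has no poles. It is bounded at infinity in each variable, so it is constant. Iterating (8) gives its value.

(ii) We use induction on $|Z|$, the empty case being trivial. As functions of one $z\in Z$, both sides are bounded at infinity. Their only poles are simple ones at $z=w\in W$.

On the left such a pole comes from the terms with $z\in S$, and on the right from the terms with $w\in T$. On either side, the residue equals
$$(t-1)w\,\phi(Z\setminus z,w)\,\phi(w,W\setminus w)$$
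times the same side for $(Z\setminus z,W\setminus w)$. By induction, the difference of the two sides is independent of every $z$.

Send the $z$'s to $0$ one at a time. By (8), the left side tends to $(v)_{|Z|}$. The right side equals $I_v(W^{-1}|Z^{-1})$, and it tends to $I_v(W^{-1}|\varnothing)=(v)_{|Z|}$.

(iii) The first claim is (8). The second follows from the first and $I(Z|W)=I(W^{-1}|Z^{-1})$. Sending $w$ to infinity in (3) simply deletes it from $W$, which gives the third. ∎

For blocks of variables $\mathbf Z$ and $\mathbf W$, define

$$
G_\xi(\mathbf W)=K(\mathbf Z(\xi),\mathbf W)\prod_wX(w),\qquad
F_\eta(\mathbf Z)=K(\mathbf Z,\mathbf W(\eta))\prod_z\frac{Y(z)}z.
$$

The key point is that this one kernel gives the Lagrange bases for both sets of nodes.

**Lemma 6.** Both $G_\xi$ and $F_\eta$ belong to $\mathcal P$, and

$$
G_\xi(\mathbf Z(\xi'))=\frac{\delta_{\xi,\xi'}}{\pi(\xi)},\qquad
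F_\eta(\mathbf W(\eta'))=\frac{\delta_{\eta,\eta'}}{\tilde\pi(\eta)\prod_{w\in\mathbf W(\eta)}w}.
$$

*Proof.* By (6) and (9), $G_\xi=\prod_kG^k(W_k)$, where

$$
\begin{aligned}
G^k(W)&=I(Z_k(\xi)|W)\prod_{w\in W}X_{k-1}(w)\\
&=\sum_{W=T\sqcup T'}(-1)^{|T'|}t^{\binom{|T'|}2}\phi(T,T')\prod_{w\in T}X_k(w)\prod_{w\in T'}X_{k-1}(w).
\end{aligned}
$$

The last expression is symmetric with at most simple diagonal poles, so it is a polynomial. Since $\deg X_{k-1}=n+1$, Lemma 5(iii) shows that its degree in each variable is at most $n$.

Suppose that $\xi'$ agrees with $\xi$ at all sites before $k$, and take $W=Z_k(\xi')$. The first label of each colour in $W$ is a root of $X_{k-1}$. In a nonzero term it must therefore lie in $T$. Since $\phi(w,tw)=0$, each later label of that colour must lie in $T$ as well. Hence only $T=W$ contributes, and
$$G^k(W)=\prod_{w\in W}X_k(w).$$

If $\xi'$ differs from $\xi$ at site $k$, then $(\xi')_j^k>\xi_j^k$ for some $j$. In that case $W$ contains the root $x_jt^{\xi_j^{\le k}}$ of $X_k$, and the product vanishes. Applying this at the first site of disagreement gives $G_\xi(\mathbf Z(\xi'))=0$ for $\xi'\ne\xi$. For $\xi'=\xi$, the product over $k$ is $1/\pi(\xi)$.

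Similarly, (3) and (6) give $F_\eta=\prod_kF^k(Z_k)$, where

$$
F^k(Z)=\frac1{\prod_{z\in Z}z}\sum_{Z=S\sqcup S'}(-1)^{|S'|}t^{\binom{|S'|}2}\phi(S',S)\prod_{z\in S}Y_k(z)\prod_{z\in S'}Y_{k+1}(z).
$$

The sum is a symmetric polynomial of degree at most $n+1$ in each variable. It vanishes at $z=0$ by Lemma 5(iii). So $F_\eta\in\mathcal P$.

Suppose that $\eta'$ agrees with $\eta$ at all sites after $k$, and take $Z=W_k(\eta')$. The rightmost label of each colour in $Z$ is a root of $Y_{k+1}$, and $\phi(z/t,z)=0$. Hence only $S=Z$ contributes, and $F^k(Z)=\prod_{z\in Z}Y_k(z)/z$. This vanishes if $(\eta')_j^k>\eta_j^k$ for some $j$. We conclude as before, using the last site of disagreement. ∎

Since $\dim\mathcal P$ is the number of configurations, $e_x$ and $e_y'$ are bijections. Every $f\in\mathcal P$ satisfies

$$
f=\sum_\xi f(\mathbf Z(\xi))\,\pi(\xi)\,G_\xi. \tag{10}
$$

**Proof of Theorem 1(b).** Put $\Lambda=e_y'e_x^{-1}$. Lemma 4 gives $\mathcal R_k\Lambda=\Lambda\mathcal L_k$. By (10),

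$$
\Lambda(\eta,\xi)=\pi(\xi)K(\xi,\eta)\prod_{w\in\mathbf W(\eta)}X(w). \tag{11}
$$

The last product is a nonzero sector constant. Regarding $\pi$ as a diagonal matrix and using detailed balance, we obtain
$$\mathcal R_kK^{\mathsf T}\pi=K^{\mathsf T}\pi\mathcal L_k=K^{\mathsf T}\mathcal L_k^{\mathsf T}\pi.$$
Cancel $\pi$ and transpose. ∎

**Proof of Theorem 1(c).** Take $f=F_\eta$ in (10) and evaluate at $\mathbf W(\eta')$:

$$
\frac{\delta_{\eta,\eta'}}{\tilde\pi(\eta)\prod_{w\in\mathbf W(\eta)}w}
=\sum_\xi\mu(\xi)K(\xi,\eta)K(\xi,\eta')\prod_{w\in\mathbf W(\eta')}X(w).
$$

By (7), this is the asserted relation.

It remains to check signs. Consider the factor in (5) belonging to one label of colour $i$. The quantities $z(z-x_it^{\xi_i^{\le k}})$ and $w/(y_i-t^{\eta_i^{\ge k}}w)$ are positive. So for both $\mu$ and $\nu$, the factor has sign $(-1)^d$. Here $d$ counts the intervals $J'$ strictly below, and the intervals $J$ strictly above, the interval containing the label.

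Under interlacing, $d=n$ for all labels if the lowest interval is a $J$. Otherwise $d=n+1$ for all labels. Thus $\mu$ and $\nu$ have the same constant sign. ∎

**The case $n=1$.** Take one site and $f=\prod_z(1-sz)$ in (10). Evaluating at $\mathbf W(\eta)$ gives
$$
(sy_0;t^{-1})_{\eta_0}(sy_1;t^{-1})_{\eta_1}=\sum_\xi\Lambda(\eta,\xi)\,(sx_0;t)_{\xi_0}(sx_1;t)_{\xi_1}.
$$
By [R, §2.3], the coefficients of this expansion are $q$-Racah polynomials times explicit products. So for $n=1$, (4) is a nested product of $q$-Racah polynomials, as in [GW].

## 5. The $q$-Krawtchouk limit

### Two formulas for $I_v$

Let $Z=\bigcup_i\{a_i,\dots,a_it^{\xi_i-1}\}$ and $W=\bigcup_j\{b_j,\dots,b_jt^{1-\eta_j}\}$. In a nonzero term of (3), $S$ consists of an initial segment of each progression in $Z$. Let $s_i$ be the lengths of these segments and $|s|=\sum_is_i$. Telescoping gives

$$
I_v(Z|W)=(-v)^{|Z|}t^{\binom{|Z|}2}\sum_{0\le s_i\le\xi_i}\frac{t^{-\binom{|s|}2}}{(-v)^{|s|}}
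\prod_{i,j}\frac{(t^{-\xi_j}a_i/a_j)_{s_i}\,(t^{\eta_j}a_i/b_j)_{s_i}}{(t^{-s_j}a_i/a_j)_{s_i}\,(a_i/b_j)_{s_i}}. \tag{12}
$$

With one progression on each side and $c=a/b$, this is
$$(-v)^\xi t^{\binom\xi2}\,{}_2\varphi_1(t^{-\xi},ct^\eta;c;t,t/v).$$

Heine's transformation [GR, (III.2)], followed by reversal of the order of summation, gives
$$
{}_2\varphi_1(t^{-m},b;c;t,z)=\frac{(ct/(bz))_m}{(c)_m}\Big(\frac{bz}t\Big)^m{}_2\varphi_1\Big(t^{-m},\frac tz;\frac{ct}{bz};t,\frac tb\Big).
$$
Hence, for an integer $\zeta\ge0$ with $\vartheta=\zeta+\eta\ge\xi$, the one-progression case is

$$
I_{t^{-\zeta}}=t^{\xi(\xi-1-\zeta)}\frac{c^\xi}{(c)_\xi}\frac{(t)_\vartheta}{(t)_{\vartheta-\xi}}\;{}_2\varphi_1\big(t^{-\xi},t^{-\zeta};t^{-\vartheta};t,t^{1-\eta}/c\big). \tag{13}
$$

**Lemma 7.** Split $Z$ and $W$ into groups $Z^{(i)}$ and $W^{(i)}$. Multiply the variables of group $i$ by $R^{d_i}$, where the $d_i$ are strictly increasing. As $R\to\infty$,
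$$
I(Z|W)\longrightarrow\prod_it^{|Z^{(i)}||W^{(<i)}|}\,I_{v_i}(Z^{(i)}|W^{(i)}),\qquad v_i=t^{|Z^{(<i)}|-|W^{(<i)}|}.
$$
The limit is zero if $|Z^{(\le i)}|>|W^{(\le i)}|$ for some $i$.

*Proof.* We have $\phi(a,b)\to1$ as $a/b\to0$, and $\phi(a,b)\to t$ as $b/a\to0$. Put $s_i=|S\cap Z^{(i)}|$ and $r_i=|Z^{(i)}|-s_i$. In (3), the interaction between groups $i>j$ tends to $t^{r_ir_j+r_is_j+s_i|W^{(j)}|}$. Its product over $j<i$ is $v_i^{r_i}t^{|Z^{(i)}||W^{(<i)}|}$, so the sum factorizes as claimed.

The product of the factors with index at most $i$ is the limit of $I(Z^{(\le i)}|W^{(\le i)})$. Lemma 5(iii) now gives the last statement. ∎

### The function of [FKZ]

Define functions of the site by
$$
\zeta_i=\eta_{\le i}-\xi_{<i},\qquad \vartheta_i=\zeta_i+\eta_{i+1}=\xi_i+\zeta_{i+1}.
$$
Thus $\zeta_0=\eta_0$ and $\zeta_n=\xi_n$. The function $\mathcal D_\alpha$ is zero unless all $\zeta_i^k\ge0$. On that set it is $\mathcal D_\alpha=\mathcal G\prod_{i<n}\prod_k\kappa_i^k$, where

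$$
\kappa_i^k={}_2\varphi_1\big(t^{-\xi_i^k},t^{-\zeta_i^k};t^{-\vartheta_i^k};t,\,p_i^kt^{\zeta_i^k+1}\big),\qquad
p_i^k=\frac{t^{\vartheta_i^{<k}-\xi_i^{<k}+\zeta_i^{>k}}}{q\alpha_i}.
$$

To describe $\mathcal G$, put $f\cdot g=\sum_kf^kg^k$ and $\langle f,g\rangle=f\cdot g+2\sum_{k<l}f^kg^l$. Write $\equiv$ for equality up to an additive sector constant. For the functions used here, $\langle f,g\rangle\equiv-\langle g,f\rangle$. Let $[m]!=q^{-\binom m2}(t)_m/(1-t)^m$. Then

$$
\mathcal G^2=\frac{\prod_{i<n}\mathfrak m_i(\xi_i)\,\mathfrak m_i(\zeta_i)}{\mathfrak m(\xi)\,\mathfrak m(\eta)},
$$

where the one-species and multi-species reversible measures of [FKZ] are

$$
\mathfrak m_i(f)\doteq q^{-\langle\vartheta_i,f\rangle}\prod_k\frac{[\vartheta_i^k]!}{[f^k]!\,[\vartheta_i^k-f^k]!},\qquad
\mathfrak m(\xi)\doteq\frac{q^{-\sum_{i<j}\langle\xi_j,\xi_i\rangle}}{\prod_{i,k}[\xi_i^k]!}.
$$

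The exponent in $\mathfrak m$ differs from the one printed in [FKZ] by the constant $\theta\cdot\theta/2$.

We first remove the square root. We claim that

$$
\mathcal G\doteq\Phi\,q^E,\qquad
\Phi=\prod_k\frac{\prod_{i=0}^{n-1}[\vartheta_i^k]!}{\prod_{i=1}^{n-1}[\zeta_i^k]!},\qquad
E=\sum_{j\le i+1}\langle\xi_i,\eta_j\rangle. \tag{14}
$$

The factorials in $\mathcal G^2$ cancel to give $\Phi^2$. Put $\eta_{n+1}=0$ and $\vartheta_n=\xi_n$. Up to a sector constant, the exponent of $q$ in $\mathcal G^2$ is
$$
\sum_{i\le n}\big(\langle\xi_i,\vartheta_i\rangle+\langle\zeta_i,\vartheta_i\rangle\big)-\sum_{i<j}\big(\langle\xi_i,\xi_j\rangle+\langle\eta_i,\eta_j\rangle\big),
$$
since the added term $i=n$ is itself a sector constant. Now
$$
\langle\xi_i,\vartheta_i\rangle\equiv\langle\xi_i,\eta_{\le i+1}\rangle+\langle\xi_{<i},\xi_i\rangle,\qquad
\langle\zeta_i,\vartheta_i\rangle\equiv\langle\eta_{\le i},\eta_{i+1}\rangle-\langle\xi_{<i},\eta_{i+1}\rangle.
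$$
So the exponent reduces to $E-\sum_{j>i+1}\langle\xi_i,\eta_j\rangle=2E-\langle\theta,\theta\rangle$. This proves (14).

### Proof of Theorem 2

For large $R$ the parameters interlace, and the rates converge by (2). Counting powers of $R$ in (5), each label contributes exact order $R^{-n}$ to $\mu$ and exact order $R^n$ to $\nu$.

Apply Lemma 7 at site $k$. For $-1\le i\le n$, group $i$ consists of colour $i$ in $Z_k$ and colour $i+1$ in $W_k$. Then $v_i=t^{-\zeta_i^k}$, and the limit vanishes unless all $\zeta_i^k\ge0$. Assume from now on that they are.

Group $n$ gives $(t^{-\xi_n^k})_{\xi_n^k}$, by Lemma 5(i). For $0\le i<n$, group $i$ gives (13) with
$$c=c_i^k=t^{\xi_i^{<k}+\eta_{i+1}^{>k}}/\gamma_i.$$
For the stated $\alpha_i$ we have $p_i^k=t^{-\vartheta_i^k}/c_i^k$. So the series in (13) is exactly $\kappa_i^k$.

By (6), the labels of colour $i$ at site $k$ contribute to $\prod_{l>k}\phi(Z_k,W_l)$ the limiting factor
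$$
t^{\xi_i^k\eta_{\le i}^{>k}}\;\frac{(c_i^k)_{\xi_i^k}}{\prod_z(1-z/y_{i+1})}.
$$
Here $z$ runs over those labels, and the fraction is absent for $i=n$. Its numerator cancels the denominator $(c)_\xi$ in (13). The product of its denominators over $k$ is a sector constant. Therefore

$$
\lim K\doteq\prod_k\Bigg[t^{\sum_{i\le n}\xi_i^k\eta_{\le i}^{\ge k}}\,(t^{-\xi_n^k})_{\xi_n^k}\prod_{i<n}t^{\xi_i^k(\xi_i^{\le k}-\zeta_i^k+\eta_{i+1}^{>k})}\frac{(t)_{\vartheta_i^k}}{(t)_{\zeta_{i+1}^k}}\,\kappa_i^k\Bigg].
$$

Up to sector constants, we may replace $(t)_m$ by $q^{m^2/2}[m]!$ and $(t^{-m})_m$ by $q^{-m^2/2}[m]!$. The factorials then give $\Phi$. Up to a sector constant, a colour $i<n$ contributes to the exponent of $q$ the amount

$$
\begin{aligned}
&\langle\xi_i,\eta_{\le i+1}\rangle+\xi_i\cdot\big(\eta_{\le i}+\xi_i-2\zeta_i-\eta_{i+1}+\vartheta_i-\tfrac12\xi_i\big)\\
&\qquad=\langle\xi_i,\eta_{\le i+1}\rangle+\xi_i\cdot\big(\xi_{<i}+\tfrac12\xi_i\big).
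\end{aligned}
$$

Colour $n$ contributes $\langle\xi_n,\theta\rangle+\xi_n\cdot(\theta-\frac12\xi_n)$, which has the same form. The total is $E+\theta\cdot\theta/2$. By (14), $\lim K\doteq\mathcal D_\alpha$. ∎

## 6. Proof of Theorem 3

For $x,y\in\mathbb R^{m+1}$, define the *mixed* left and right processes as the limits, as $R\to\infty$, of the processes with parameters

$$
(x,R^{m+1},\dots,R^n)\qquad\text{and}\qquad(y,2R^{m+1},\dots,2R^n). \tag{15}
$$

For $m=n$ these are the original processes. For $m=0$ both are the ordinary process. Write $\xi^\circ=(\xi_0,\dots,\xi_m)$. This is a configuration with capacities $\vartheta=\xi_{\le m}$.

**Lemma 8.** If $x,y\in\mathbb R^{m+1}$ interlace, then the matrix
$$
\widehat O(\xi,\eta)=\mathbf 1\{\xi_i=\eta_i\text{ for all }i>m\}\;O^\vartheta(x,y)(\xi^\circ,\eta^\circ)
$$
links the two mixed processes.

*Proof.* The matrix $\widehat O$ is block diagonal with orthogonal blocks, so it is orthogonal. The intertwining relation can be checked on each pair of sectors separately. We may assume that the two sectors have equal totals of every colour $i>m$, since otherwise $\widehat O$ vanishes on the pair.

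Put
$$
\omega(\xi)=\prod_{i>m}\prod_k(t)_{\xi_i^k}\;t^{\xi_i^{\le k}\xi_{<i}^k}.
$$
This depends only on $\xi_{m+1},\dots,\xi_n$. We use the parameters (15) and let $R\to\infty$.

*The measures.* We have $1/\pi\doteq\prod_k\prod_{z\in Z_k}\prod_j(1-x_jt^{\xi_j^{\le k}}/z)$. Sort the factors by $j$ and by the colour $i$ of $z$.

* Those with $i,j\le m$ give $1/\mu^\vartheta(\xi^\circ)$, up to a sector constant.
* Those with $i=j>m$ give $\prod_k(t)_{\xi_i^k}$.
* Those with $i>\max(j,m)$ tend to $1$.
* Those with $j>\max(i,m)$ are asymptotic to $\prod_kt^{\xi_j^{\le k}\xi_i^k}$ times an $R$-dependent sector constant.

Hence $|\mu^\vartheta(\xi^\circ)|/\omega(\xi)$ is reversible for the mixed left process.

Likewise $1/\tilde\pi\doteq\prod_k\prod_{w\in W_k}\prod_j(1-t^{\eta_j^{\ge k}}w/y_j)$. Here the unbounded factors are those with $i>\max(j,m)$, and they give $\prod_kt^{\eta_i^k\eta_j^{\ge k}}=\prod_kt^{\eta_i^{\le k}\eta_j^k}$. So $|\nu^{\eta_{\le m}}(\eta^\circ)|/\omega(\eta)$ is reversible for the mixed right process.

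*The kernel.* Apply Lemma 7 with the colours $0,\dots,m$ as one group and each higher colour as its own group. The limit of $K$ vanishes unless $\xi_{\le i}^k\le\eta_{\le i}^k$ for all $k$ and all $i\ge m$. The totals are equal, so this forces $\xi_i=\eta_i$ for all $i>m$. In that case every $v_i$ equals $1$, and
$$
\lim K=K^\vartheta(\xi^\circ,\eta^\circ)\prod_{i>m}K_i\;t^{\sum_{k\le l}\xi_i^k\xi_{<i}^l}.
$$
Here $K_i$ is the kernel (4) for a single colour with capacities $\xi_i$.

For a single colour, $\mathcal P$ consists of constants. Lemma 6 then gives $K_i=1/(\pi\prod_wX(w))\doteq\prod_k(t)_{\xi_i^k}$. Thus
$$
\lim K\doteq\mathbf 1\{\xi_i=\eta_i\text{ for all }i>m\}\;\omega(\xi)\,K^\vartheta(\xi^\circ,\eta^\circ).
$$

By Theorem 1(b), this is a duality function for the mixed processes. Multiplying it by the square roots of the two reversible measures cancels $\omega$ and gives $\widehat O$. ∎

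**Proof of Theorem 3(a).** For large $R$, the vectors $x^{(m)}$ and $(x^{(m-1)},R)$ interlace. The square of each entry of the corresponding matrix $O^\vartheta$ is a rational function of $R$ bounded by $1$. The sign of the entry is that of a rational function, so it is eventually constant. Hence $Q_m^\vartheta$ exists, and it is orthogonal.

Each factor of (1) depends on at most one ratio $u_i/u_j$. So, as $R\to\infty$, the mixed process of $(x^{(m-1)},R)$ tends to the mixed process of $x^{(m-1)}$. By Lemma 8 and continuity, $O_m$ links the mixed process of row $m$ to that of row $m-1$. Row $n$ gives the left process, and row $0$ gives the ordinary process. Multiplying these relations proves (a). ∎

**Proof of Theorem 3(b).** By Lemmas 4 and 6, $\mathcal L_k=e_x\mathcal T_ke_x^{-1}$ for every admissible $x$. So the families $(\mathcal L_k)_k$ for different $x$ are simultaneously similar.

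At least one $x$ admits an array: take $x_i^{(m)}=R^{2i+n-m}$ with $R$ large. By (a), for every admissible $x$ there is therefore a real invertible matrix $S$ with $H_kS=SH_k^{\mathrm{ord}}$ for all $k$. Transposing shows that $S^{\mathsf T}S$ commutes with every $H_k^{\mathrm{ord}}$. So the orthogonal matrix $S(S^{\mathsf T}S)^{-1/2}$ links the two processes.

Finally, consider the characteristic polynomial of $\sum_k\lambda_k\mathcal L_k$ on one sector. Its coefficients are rational in $x$. It divides the characteristic polynomial of $\sum_k\lambda_k\mathcal T_k$, which is independent of $x$. It thus takes finitely many values on the open set of admissible $x$, and so it is constant. Taking $x_i=R^i$ and $R\to\infty$ identifies it with that of the ordinary process. ∎
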